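# The automorphism groups of modular moonshine.

Claude

*Autonomous unpublished manuscript*

We find the full automorphism group of every vertex superalgebra that modular moonshine attaches to an element of prime order in the monster. We also show that the one attached to the class $2B$ is the Conway moonshine module mod 2. The main tool is a two point function on an elliptic curve, which shows that these algebras are generated in very low weight.

**Contents.**

1. Introduction. Notation.
2. Tate cohomology and free fields.
3. Generators for $p\ge5$.
4. Generators for $p=2$ and $p=3$.
5. Elements of type $pA$.
6. Elements of type $3B$, $5B$, $7B$, and $13B$.
7. Elements of type $2B$.
8. Open problems.

## 1. Introduction.

Let $V$ be Carnahan's self dual integral form [C] of the monster vertex algebra [FLM], and let $g$ be an element of prime order $p$ in the monster $M$. The Tate cohomology ${}^gV=\hat H^0(g,V)\oplus\hat H^1(g,V)$ is a vertex superalgebra over $\mathbf F_p$. Ryba's modular moonshine conjectures [R], proved in [B-R], [B98], [B99] and [C], give its Brauer characters in terms of Hauptmoduls. They say little about the algebra itself.

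The first question in [B98, section 7] asks whether $C_M(g)/O_p(C_M(g))$ is the whole automorphism group of ${}^gV$. As far as I know this has been settled only for the class $3C$, where Griess and Lam [G-L] identified ${}^gV$ with the $E_8$ lattice vertex algebra mod 3. We settle it for all the other classes.

Put $k=\overline{\mathbf F}_p$ and $W={}^gV\otimes k$. Automorphisms are required to preserve the weight, the parity, and the conformal vector. The phrase "type $pA$" includes the algebraically conjugate classes $pB$ for $p\ge23$.

**Theorem 1.1.** *If $g$ has type $pA$ then $\mathrm{Aut}(W)$ is the image of the normalizer $N_M(\langle g\rangle)$, and is the following finite group.*

| $p$ | 2 | 3 | 5 | 7 | 11 | 13 | 17 | 19 | 23 | 29, 31 | 41, 47 | 59, 71 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mathrm{Aut}(W)$ | $\mathbb B$ | $Fi_{24}'.2$ | $HN.2$ | $He.2$ | $M_{12}.2$ | $L_3(3).2$ | $L_2(7).2$ | $S_5$ | $S_4$ | $S_3$ | 2 | 1 |

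*For the other classes $\mathrm{Aut}(W)$ is a simple algebraic group. It is $\Omega_{24}(k)$ for $2B$, it is $Sp_{24/(p-1)}(k)$ for $3B,5B,7B,13B$, and it is $E_8(k)$ for $3C$.*

The case $3C$ is due to [G-L]. So the answer to Borcherds's question is yes exactly for the types $pA$ with $p=2,23,31,47,59,71$. For the other types $pA$ the centralizer gives a subgroup of index 2. Over $\mathbf F_p$, the groups $Co_1$, $2.Suz$, $2.HJ$, $2.A_7$, $2.A_4$ of the classes $2B,\dots,13B$ are enlarged to $\Omega_{24}^+(2)$, $Sp_{12}(3)$, $Sp_6(5)$, $Sp_4(7)$, $SL_2(13)$.

Theorem 1.1 rests on the following description of the algebras.

**Theorem 1.2.**

1. *If $g$ is not of type $2B$, $3C$ or $47A$ then $W$ is generated by its weight 2 space. For $47A$ it is generated by weights 2 and 3.*
2. *For $2B$, $W$ is the reduction mod 2 of the Conway moonshine module $V^{s\natural}$ of [D-M], with weights doubled. The subgroup $O_2(C_M(g))$ acts trivially.*
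3. *For $3B,5B,7B,13B$, $W$ is the even part of an algebra of $24/(p-1)$ symplectic fermions plus the odd part of its twisted module.*
4. *For $p=71,59,41,31$, $W$ is $L(24)$, $L(24)$, $L(12)^{\otimes2}$, $L(8)^{\otimes3}$, where $L(c)$ is the simple Virasoro vertex algebra of central charge $c$ over $k$.*

Part 2 obtains Conway moonshine mod 2 directly from the monster vertex algebra. A lift of this algebra to characteristic 0 was conjectured in [B98, section 7], where the action of $O_2(C_M(g))$ was also left open. Part 4 shows, for example, that the character of $L(24)$ in characteristic 71 is the Hauptmodul of $\Gamma_0(71)+$.

There are two byproducts. First, $V$ is generated by $V_2$ over $\mathbf Z$, and its reduction modulo any prime has automorphism group exactly $M$ (theorem 5.5). Second, for $p\ge17$ we prove the main theorem of [B98] without a computer (corollary 3.4), as requested in the second question of that paper.

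We now outline the proofs. A new generator of weight $m$ would have a torus two point function vanishing to high order at a cusp. At a 2-torsion point this function is a modular form for $\Gamma_0(2)$. For $p\ge5$ no such form exists mod $p$, unless $m=3$ and $p$ divides $564=12\cdot47$. For $p=2,3$ we use the Leech lattice instead. For type $pA$ we then bound the automorphism group of the weight 2 space, using the classification of finite simple groups when $p\le19$. For the remaining classes we construct $W$ from free fermions.

The argument of section 3 was suggested by the relations in degree $(2,n)$ of the monster Lie algebra used in [B98], although it does not use that Lie algebra. Tuite [T] has related the primes $41,47,59,71$ to the Virasoro algebra at $c=24$. Symplectic fermions in characteristic 0 are studied in [K]. The superalgebra underlying $V^{s\natural}$ appears in [B-R] and [D].

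### Notation.

- $O$: the Witt vectors of $k$, embedded in $\mathbf C$. From now on $V$ and $V_\Lambda$ denote the integral forms tensored with $O$.
- $\Lambda$: the Leech lattice.
- $V_n$, $W_n$: the spaces of weight $n$. This grading is shifted by 1 from that of [B98].
- $\omega$, $T$: the conformal vector and $L_{-1}$.
- $\langle v\rangle$: the coefficient of the vacuum $\mathbf 1$ in $v$.
- $a(n)$: the modes of a vector $a$ of weight 1.
- $h_n(\alpha)$: the coefficient of $z^n$ in $\exp(\sum_{j>0}\alpha(-j)z^j/j)$.
- $T_g$: the Hauptmodul of $g$, as in [C-N]. We put $J=T_1$.
- $AB$: the span of all products $a_nb$ with $a\in A$, $b\in B$.

## 2. Tate cohomology and free fields.

In this section we collect the general properties of $W$ and its relation to the Leech lattice.

For an $O[g]$-lattice $A$ put $\Phi(A)=\hat H^0(g,A)\oplus\hat H^1(g,A)$. There are three indecomposable lattices $O$, $O[g]$, $I$. They are sent to an even line, zero, and an odd line, and $\Phi$ is a tensor functor to super vector spaces [B98, section 2]. So $\Phi$ preserves duals and equivariant multilinear identities. It also takes the trace of an equivariant map, reduced mod $p$, to the supertrace.

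Hence $W=\Phi(V)$ has $W_0=k\mathbf 1$, $W_1=0$, and a nondegenerate invariant form. The series $e^{zT}$ and $e^{zL_1}$ are adjoint and preserve $V$, so they act on $W$. On homogeneous subspaces stable under $e^{zT}$ the product $AB$ is commutative and associative, by skew symmetry and weak associativity.

**Lemma 2.1.** *If $0\ne v\in W_j$ then $\langle Y(v,z)u\rangle\ne0$ for some homogeneous $u$ of weight at most $j$. So $W$ has no nonzero proper graded ideals. If $W=\bigoplus W^i$ is also graded by a finite cyclic group, with all $W^i\neq0$, then each $W^i$ is an irreducible graded $W^0$-module and $W^iW^j\ne0$.*

*Proof.* By invariance $\langle Y(v,z)u\rangle=\pm z^{-2j}(e^{T/z}e^{zL_1}v,u)$. Choose $u$ pairing nontrivially with the lowest weight component of $e^{zL_1}v$. Thus $WA=W$ for every nonzero graded $A$. If $A\subset W^i$ is a $W^0$-submodule this gives $W^i=W^0A=A$. Also $(W^iW^j)W^{-j}=W^i$. □

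We use the following description of $V$, which is how it is built in [C]. Let $\ell\ne p$ be 2 or 3 and let $\gamma\in M$ have type $\ell B$. Let $\theta$ be an automorphism of $V_\Lambda$ of order $\ell$ lifting a fixed point free isometry. Then $V$ is the sum of the eigenspaces $V^i$ of $\gamma$, and $V^0=V_\Lambda^\theta$. For $i\ne0$, $V^i\otimes\mathbf C$ is the integer weight part of an irreducible twisted module. For odd $p$ this is the form $V[1/2]\otimes O$ used in [B-R], [B98] and [G-L].

For a series $\rho(t)=a_0t+a_1t^2+\cdots$ with $a_0$ invertible, let $R(\rho)$ be the corresponding change of coordinates on $V\otimes\mathbf C$. Thus $R$ is a homomorphism, $R(at)=a^{L_0}$, and $R(t/(1-at))=e^{aL_1}$. Huang's formula [H] states that
$$R(\rho)Y(v,z)R(\rho)^{-1}=Y(R(\rho_z)v,\rho(z)),\qquad \rho_z(t)=\rho(z+t)-\rho(z).\tag{2.1}$$

**Lemma 2.2.** *For odd $p$ the matrix entries of $R(\rho)$ on $V$ lie in $O[a_0^{\pm1},a_1,a_2,\dots]$. So $R(\rho)$ acts on $W$ and satisfies (2.1).*

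*Proof.* (Compare [C-U].) By (2.1), the vectors $v\in V_\Lambda$ with $R(\rho)v$ integral form a subalgebra. It contains the primary vectors $e^\alpha$, so it is all of $V_\Lambda$. The lemma therefore holds on the fixed points of any element of type $2B$. The monster has a four-group whose involutions all have type $2B$, and $V$ is the sum of their three fixed spaces. □

For the following classes we can choose $\gamma$ commuting with $g$. Then $g$ acts on $V^0$ through an automorphism of $V_\Lambda$ of order $p$ commuting with $\theta$ ([B-R, sections 4 and 5], [B98, section 6]).

| $g$ | $2A$ | $3A$ | $2B$ | $3B,5B,7B,13B$ |
|---|---|---|---|---|
| $\ell$ | 3 | 2 | 3 | 2 |
| action on $\Lambda$ | $1^82^8$ | $1^63^6$ | $-1$ | fixed point free |

In these cases put $F=\Phi(V_\Lambda)$ and $E=F_1$. Both $W$ and $F$ are graded by $\mathbf Z/\ell$, and $W^0=F^0$. The space $E$ has a nondegenerate form, and its modes have supercommutators $[a(r),b(s)]=r(a,b)\delta_{r+s,0}$.

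**Lemma 2.3.**

1. *For $2A$ and $3A$, $E$ is even of dimension 8 and 6. The algebra $F$ is generated by the $e^\alpha$ with $\alpha\in\Lambda^g$ of norm 4, and these $\alpha$ have nonzero image in $E$. The operator $T$ is injective on $E$.*
2. *For $2B,3B,5B,7B,13B$, $E$ is odd of dimension $24/(p-1)$. The space $F$ is the exterior algebra on the modes $a(-n)$ with $n>0$ prime to $p$, and $a(n)=0$ if $p\mid n$.*

*Proof.* 1. (This is the covering argument of [G-L].) Here $\Lambda\otimes\mathbf Z_p$ is a permutation module [B-R]. For $\alpha\in\Lambda^g$ the element $g$ fixes $e^\alpha$; when $p=2$ this is because the sign is a $\theta$-invariant character of $\Lambda^g$. So $F$ is the twisted group ring of $\Lambda^g$ tensored with a polynomial ring. The generators of this ring are the $h_n(\lambda)$ for fixed basis vectors $\lambda$, and the $\prod_ih_n(g^i\lambda)$ for the free orbits. Modulo norms the last element equals $h_{pn}(\sum_i g^i\lambda)$.

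Hence $F$ is a quotient of the vertex algebra of $\Lambda^g$. This is the Barnes–Wall or Coxeter–Todd lattice, which is generated by its vectors of norm 4. The kernel $p(\Lambda^g)^*$ of the map from $\Lambda^g$ to $E$ has minimal norm $4p$. Finally, the elements $T\lambda=2h_2(\lambda)-h_1(\lambda)^2$ are linearly independent.

2. The graded dimension of $F$ is $\prod_{p\nmid n}(1+q^n)^{24/(p-1)}$. For odd $p$ this follows from [B98, proposition 5.2]. For $p=2$, each basis vector of $\Lambda$ contributes a ring of symmetric functions. The element $g$ sends each Schur function to $\pm$ its transpose, so the cohomology has a basis indexed by self conjugate partitions.

Applying annihilation operators shows that the square free monomials in the stated modes are independent, so they form a basis. The operators $a(-n)^2$, and $a(n)$ for $p\mid n$, supercommute with all the modes. They therefore send $\mathbf 1$ to a multiple of $\mathbf 1$, and this multiple is 0. So they vanish. □

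## 3. Generators for $p\ge5$.

In this section $g$ is any element of prime order $p\ge5$. We do not assume that $\hat H^1(g,V)$ vanishes.

**Theorem 3.1.** *If $m\ge3$ and $(m,p)\ne(3,47)$ then $W_m$ is spanned by the products $u_nv$ with $u$ and $v$ of weight less than $m$.*

Suppose that $y\in W_m$ is nonzero, of pure parity, and orthogonal to all these products. If $u\in W_{<m}$ then each $u_ny$ is orthogonal to $W_{<m}$ by invariance. Skew symmetry then gives
$$Y(y,z)W_{<m}\subset W_{\ge m}((z)).\tag{3.1}$$
We first show that $y$ is invariant under changes of coordinate. Let $\mathcal N$ be the group of series $t+a_1t^2+a_2t^3+\cdots$ over $k$, and put $\sigma(\rho)=a_2-a_1^2$.

**Lemma 3.2.** *For $\rho\in\mathcal N$ we have $R(\rho)y=y+c\,\sigma(\rho)^{m/2}\mathbf 1$, where the constant $c$ is 0 unless $m/2$ is a power of $p$.*

*Proof.* Suppose that $R(\rho)y$ sometimes has a nonzero component $v$ of weight $j$ with $0<j<m$. Choose $\rho$ so that $j$ is as large as possible, and choose $u$ for $v$ as in lemma 2.1. By (2.1),
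$$\langle R(\rho)Y(y,z)R(\rho)^{-1}u\rangle=\langle Y(R(\rho_z)y,\rho(z))u\rangle .$$
By (3.1) the left side has a pole of order at most $\mathrm{wt}(u)$. On the right the term in $y$ contributes 0, again by (3.1), so there is a pole of order $j+\mathrm{wt}(u)$. This is a contradiction.

So $R(\rho)y=y+\chi(\rho)\mathbf 1$. Here $\chi:\mathcal N\to k$ is a homomorphism, and is a polynomial of weight $m$ when $a_i$ has weight $i$. The commutator of $t+at^{i+1}$ and $t+bt^{j+1}$ is $t\pm(i-j)ab\,t^{i+j+1}+\cdots$. Using $i=1,2$ and descending induction, we see that $\chi$ depends only on $a_1$ and $a_2$. It vanishes on $t/(1-at)$, because $(e^{aL_1}y,\mathbf 1)=(y,\mathbf 1)=0$. So it is a homogeneous additive polynomial in $\sigma$. □

The flat coordinate on an elliptic curve is not $p$-integral, so we replace it by an algebraic one. Let $\wp(u)$ be the Weierstrass function of the lattice $2\pi i(\mathbf Z+\mathbf Z\tau)$. Put $w=e^u$, $q=e^{2\pi i\tau}$, and $t=-2\wp/\wp'=u+O(u^5)$. Define $\rho_q$ by $w-1=\rho_q(t)$. The expansion
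$$\wp=\frac1{12}+\frac w{(1-w)^2}+\sum_{n>0}\sum_{d\mid n}d(w^d-2+w^{-d})q^n$$
shows that $\rho_q$ has coefficients in $\mathbf Z[1/6][[q]]$. Also $\sigma(\rho_q)=-1/12$. For $v,v'\in V_m$ put $\hat v=R(\rho_q)v$ and
$$Z(v)=\mathrm{Tr}\,Y(\hat v,1)q^{L_0-1},\qquad S(v,v';w)=\mathrm{Tr}\,Y(w^{L_0}\hat v,w)Y(\hat v',1)q^{L_0-1}.$$

Zhu's theorem [Z] applies to the same traces with $R(e^u-1)$ in place of $R(\rho_q)$. It says that $Z$ is a weakly holomorphic modular form of weight $m$ for $SL_2(\mathbf Z)$. It also says that $S$ converges for $1<|w|<|q|^{-1}$, extends to an elliptic function of $u$ with poles only at lattice points, and transforms with weight $2m$.

The coefficient of $t^{j+1}$ in $u$ is a modular form of weight $j$. So $\hat v$ is $R(e^u-1)$ applied to a sum of vectors of weight $m-j$ multiplied by forms of weight $j$. Hence these statements hold for our $Z$ and $S$.

The coefficients of $Z$ and $S$ are $g$-invariant linear and bilinear forms on $V_m$ with values in $O$. Applying $\Phi$, we get $Z$ and $S$ for vectors of $W_m$. They are given by the same formulas with supertraces, and they are reductions of modular objects of the same weights.

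**Lemma 3.3.** *The constant $c$ of lemma 3.2 is 0.*

*Proof.* We may assume that $m=2r$ with $r$ a power of $p$, so that $r\ge5$. By (3.1), $Z(y)=c'J+O(q^{m-1})$ with $c'=c(-1/12)^r$. So
$$\Delta Z(y)E_4^r-c'\Delta JE_6^r$$
is a holomorphic form mod $p$ of weight $6r+12$ which is $O(q^r)$. It vanishes because $r>(6r+12)/12$. This is an identity in the polynomial ring $k[E_4,E_6]$. As $E_4^r$ cannot divide the nonzero form $\Delta J$ of weight 12, we get $c'=0$. □

*Proof of theorem 3.1.* We now have $\hat y=y$ and $e^{zL_1}y=y$. Choose $x\in W_m$ with $y_{2m-1}x=\mathbf 1$, and put $S(w)=S(y,x;w)$. By (3.1) the lower weight terms of $\hat x$ do not contribute to the trace on $W_0$. As $W_1=0$, we get
$$S(w)=q^{-1}w^m(w-1)^{-2m}+O(q).\tag{3.2}$$

For $v,v'\in V_m$ the series $(w-1)^{2m}S(v,v';w)$ lies in $q^{-1}O[w^{\pm1}][[q]]$, and converges for $|q|<|w|<|q|^{-1}$. So $\Delta S(v,v';-1)$ is a form of weight $2m+12$ for $\Gamma_0(2)$ with coefficients in $O$. Its transform under $\tau\mapsto-1/\tau$ is $\Delta S(v,v';s^{-1})$, where $s=q^{1/2}$. It is holomorphic at both cusps.

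In $W$ we have $S(s^{-1})=\sum t_{a,b}s^{a+b-2}$. Here $t_{a,b}\in k[[q]]$ is the supertrace of the map $W_a\to W_b\to W_a$ given by $Y(\hat x,1)$ followed by $Y(y,1)$. It vanishes if $a=1$ or $b=1$, and by (3.1) it vanishes if $a,b<m$. The terms with $a=0$, and those with $b=0$, are the two expansions of the rational function in (3.2). So
$$\Delta S(-1)=(-1/4)^m(1-24q+O(q^2)),\qquad \Delta S(s^{-1})=2s^m+4ms^{m+1}+O(s^{m+2}).\tag{3.3}$$

The ring of modular forms for $\Gamma_0(2)$ is generated by the following forms of weights 2, 4, 4, which satisfy $D^2=A+64B$.

| form | expansion at $\infty$ | transform under $\tau\mapsto-1/\tau$ |
|---|---|---|
| $D=2E_2(2\tau)-E_2(\tau)$ | $1+24q+\cdots$ | $-\frac12(1+24s+\cdots)$ |
| $A=\eta(\tau)^{16}/\eta(2\tau)^8$ | $1-16q+\cdots$ | $16(s+8s^2+\cdots)$ |
| $B=\eta(2\tau)^{16}/\eta(\tau)^8$ | $q+8q^2+\cdots$ | $2^{-8}(1-16s+\cdots)$ |

Let $\epsilon\in\{0,1\}$ be the residue of $m$ mod 2. A form of weight $2m+12$ with coefficients in $O$ is $D^\epsilon P(A,B)$, with $P$ homogeneous of degree $(m+6-\epsilon)/2$ over $O$. The coefficients of $P$ are again $g$-invariant bilinear forms. So there is one polynomial $P$ over $k$ giving both series in (3.3).

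The second series shows that $A^m$ divides $P$, and the first that $P\ne0$. Hence $m\le6$. There are four cases.

- If $m=6$ the form is a multiple of $A^6=1-96q+\cdots$, so $p\mid72$.
- If $m=5$ it is a multiple of $DA^5=1-56q+\cdots$, so $p\mid32$.
- If $m=4$ the first series forces it to be $4^{-4}A^4(A+56B)$. Its transform is $56s^4+\cdots$, so $p\mid54$.
- If $m=3$ it is $-4^{-3}DA^3(A+16B)$. Its transform is $2s^3+576s^4+\cdots$, so $p\mid564$.

As $p\ge5$, the only possibility is $m=3$ and $p=47$. □

**Corollary 3.4** (first proved in [B98] and [B99]). *If $p\ge17$ then $\hat H^1(g,V)=0$.*

*Proof.* By theorem 3.1 it suffices to treat $V_2$, and also $V_3$ if $p=47$. We have $V_2=O\omega\oplus P_2$ and $V_3=TV_2\oplus P_3$. The lattices $P_i$ of primary vectors span irreducible representations of $M$, so they are indecomposable.

The group $\langle g\rangle$ is a Sylow subgroup of $M$. By the Green correspondence, the restriction of $P_i$ to $N_M(\langle g\rangle)$ is a projective module plus at most one other indecomposable module. The restriction of the latter to $\langle g\rangle$ is a multiple of its source, which is $O$ or $I$. In the cases needed the trace of $g$ on $P_i$ is nonnegative, and this excludes $I$. □

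## 4. Generators for $p=2$ and $p=3$.

In this section $g$ has type $2A$, $3A$ or $3B$, and we use the algebra $F$ of section 2. Choose a basis $a_1,\dots,a_d,b_1,\dots,b_d$ of $E$ with
$$a_i\in F^1,\quad b_i\in F^{-1},\quad (a_i,b_j)=\delta_{ij},\quad (a_i,a_j)=(b_i,b_j)=0 .$$
In each case $d\ge\ell+1$. Put $e_{ij}=a_i(-1)b_j\in F^0_2$. For an $\ell$-element set $I$ of indices put $a_I=\prod_{i\in I}a_i(-1)\mathbf 1$, and define $b_I$ similarly. For types $2A$ and $3A$, and $\alpha\in\Lambda^g$ of norm 4, put $x_\alpha=\sum_i\theta^ie^\alpha\in F_2^0$.

Let $U$ be the subalgebra generated by $F^0_2$.

**Lemma 4.1.** *$U$ contains all the vectors $a_I$ and $b_I$.*

*Proof.* If $\ell=2$ they lie in $F_2^0$, so let $\ell=3$ and $p=2$. Take $\alpha\in\Lambda^g$ of norm 4. Its components in the two eigenspaces of $\theta$ on $E$ are conjugate over $\mathbf F_2$, so both are nonzero. They are orthogonal, because $(\alpha,\theta\alpha)=-2$. So we may choose the basis with $\alpha=a_3+b_4$ in $E$.

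The vector $(x_\alpha)_0x_{-\alpha}\in U$ is the component of $h_3(\alpha)$ in $F^0$. For $n>0$ we have $b_3(n)h_j(\alpha)=h_{j-n}(\alpha)$, so
$$(e_{13})_1(e_{23})_1h_3(\alpha)=\big(a_1(-1)a_2(-1)\alpha(-1)+a_1(-2)a_2(-1)+a_1(-1)a_2(-2)\big)\mathbf 1 .$$
The component of this in $F^0$ is $a_{\{1,2,3\}}$. In the same way $(e_{41})_1(e_{42})_1$ produces $b_{\{1,2,4\}}$. The operator $(e_{ij})_1$ replaces $a_j$ by $a_i$ and $b_i$ by $b_j$, so we get all sets $I$. □

**Lemma 4.2.** *$U=F^0$.*

*Proof.* We first show by induction on $n\ge1$ that $x_{i,n}=a_i(-n)b_i$ lies in $U$. Wick's theorem gives
$$Y(a_I,z)b_I=\pm\prod_{i\in I}\Big(z^{-2}+\sum_{n\ge1}a_i(-n)b_i(-1)z^{n-1}\Big)\mathbf 1 .$$
The part of weight $n+1$ is $\pm\sum_{i\in I}x_{i,n}$ plus $(-1)$-products of vectors $x_{i,n'}$ with $n'<n$. So $\sum_{i\in I}x_{i,n}\in U$ for all $I$. The incidence matrix of the $\ell$-subsets of an $(\ell+1)$-set has determinant $\pm\ell$, which is nonzero in $k$. Hence $x_{i,n}\in U$.

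Let $P\subset F^1$ and $Q\subset F^{-1}$ be the $U$-modules generated by the coefficients of $e^{zT}a_1$ and $e^{zT}b_1$. By what we have just shown, $PQ=U$. The operators $(e_{ij})_1$ show that $P$ contains all the $a_i$ and $Q$ contains all the $b_i$.

A mode of $a_{\{1,\dots,\ell\}}$ takes $b_2(-1)\cdots b_\ell(-1)\mathbf 1\in Q^{\ell-1}$ to $\pm a_1$. So $P\subset Q^{\ell-1}$, and similarly $Q\subset P^{\ell-1}$. Hence $P^\ell\subset(PQ)^{\ell-1}=U$. It follows that
$$F'=U+P+\cdots+P^{\ell-1}$$
is a subalgebra containing $E$, and that $F'\cap F^0=U$.

For $3B$, lemma 2.3 gives $F'=F$ at once. For $2A$ and $3A$, the vectors $\theta^i\alpha$ have distinct images in $E$. So the zero modes of $E$ separate the terms of $x_\alpha$. Thus $F'$ contains $e^\alpha$, and again $F'=F$. □

**Theorem 4.3.** *If $g$ has type $2A$, $3A$ or $3B$ then $W$ is generated by $W_2$.*

*Proof.* The coefficients of $q$ in $T_g$ and $T_{g\gamma}$ differ, so $\gamma$ acts nontrivially on $W_2$. As $W^i$ and $W^{-i}$ are dual, every $W^i_2$ is nonzero. By lemma 4.2, $W_2$ generates $W^0$. By lemma 2.1 it then generates each $W^i$. □

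Theorems 3.1 and 4.3 prove part 1 of theorem 1.2.

## 5. Elements of type $pA$.

In this section $g$ has type $pA$. Put $G=\mathrm{Aut}(W)$, $H=C_M(g)/\langle g\rangle$ and $N=N_M(\langle g\rangle)$.

By the modular moonshine theorem $W=\hat H^0(g,V)$, so $N$ acts on it. A $p$-regular element $h\in C_M(g)$ has graded Brauer character $qT_{gh}$, so $H$ acts faithfully. By theorem 1.2(1), $G$ acts faithfully on $W_2$ unless $p=47$. We write $u\cdot v=u_1v$ for $u,v\in W_2$.

If $p\ge5$ let $X=\omega^\perp\subset W_2$. If $p=2$ or 3 then $(\omega,\omega)=12=0$, and $\omega\neq0$ because $(e_{11},\omega)=1$. In these cases let $X=\omega^\perp/k\omega$. The space $X$ always has a nondegenerate symmetric form. Put $n=\dim X$.

For $p\le19$ we need the following data. The row $\mu$ gives the least degree of a nontrivial projective representation of $H$ over $k$ ([J], [H-M]).

| $p$ | 2 | 3 | 5 | 7 | 11 | 13 | 17 | 19 |
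|---|---|---|---|---|---|---|---|---|
| $H$ | $\mathbb B$ | $Fi_{24}'$ | $HN$ | $He$ | $M_{12}$ | $L_3(3)$ | $L_2(7)$ | $A_5$ |
| $n$ | 4370 | 781 | 133 | 50 | 16 | 11 | 6 | 5 |
| $\mu$ | 4370 | 781 | 133 | 50 | 10 | 11 | 3 | 2 |
| $\dim W_3$ | 96256 | 8672 | 760 | 204 | 46 | 28 | 14 | 10 |

In each case $N$ induces all of $\mathrm{Aut}(H)$ on $H$ [ATLAS]. The module $X$ is irreducible for $H$. When $n=\mu$ this is because $H$ acts nontrivially on it. For $p=11,17,19$ it follows by comparing the coefficients of $q$ in the $T_{gh}$ with the Brauer character table of $H$.

**Lemma 5.1.** *If $p\le31$ then no nontrivial element of $G$ acts on $X$ as a scalar. If $5\le p\le31$ then the cubic form $(u\cdot v,w)$ on $X$ is nonzero.*

*Proof.* Let $p\ge5$. A scalar isometry is $\pm1$, so it is enough to prove the second statement. If the cubic form vanishes then $u\cdot v=(u,v)\omega/6$ on $X$, and the trace of $u_1v_1$ on $W_2$ is $\frac23(u,v)$. Norton's trace formula [M] says that this trace is $4620(u,v)$ on $V_2$ for $u,v\perp\omega$, and it passes to $W_2$. So $p$ divides $13858=2\cdot13^2\cdot41$, and $p=13$.

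In that case the commutators $[u_1,v_1]$ act on $X$ as $\frac13((v,\cdot)u-(u,\cdot)v)$, so they span a space of dimension 55. But $[u_1,v_1]=(u_0v)_2+(u\cdot v)_1$ lies in a space of dimension at most $28+12$. This is a contradiction.

Now let $p=2$ or 3, and let $\phi\in G$ act on $X$ as a scalar $\lambda$. Then $\lambda^2=1$. The vectors $e_{12},e_{23},e_{31}$ are orthogonal to each other and to $\omega$, and $(e_{12}\cdot e_{23},e_{31})=1$. This value does not change when multiples of $\omega$ are added to them. So $\lambda^3=1$, and hence $\lambda=1$.

Thus $\phi(v)=v+f(v)\omega$ on $\omega^\perp$, with $f(\omega)=0$. Take $v=e_{13}$ and $w=e_{23}$, so that $v_0w=0$. As $v_0\omega=\omega_0v=Tv$, we get
$$0=\phi(v)_0\phi(w)=Tu,\qquad u=f(v)w+f(w)v+f(v)f(w)\omega .$$
Hence $u_0=-(Tu)_1$ vanishes on $F$. Applying it to $a_3$ gives $T(f(v)a_2+f(w)a_1+f(v)f(w)a_3)=0$. So $f(v)=0$ by lemma 2.3.

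The same holds for all conjugates of $\phi$, so $f$ vanishes on the $H$-orbit of $v$. This orbit spans $X$, so $f=0$. As $\phi$ is an isometry, it follows that $\phi(e_{11})=e_{11}+t\omega$ for some $t\in k$. Since $(e_{11})_0w=0$ and $Tw\ne0$, we have $t=0$. So $\phi$ fixes $W_2$, and $\phi=1$. □

As $W$ is finitely generated and defined over $\mathbf F_p$, the group $G$ is locally finite. So it is enough to study its finite subgroups.

**Lemma 5.2.** *Let $p\le19$ and let $G_0\subset G$ be a finite group containing $H$. Then $H\subset S\subset G_0\subset\mathrm{Aut}(S)$ for some nonabelian simple group $S$.*

*Proof.* Let $K$ be a minimal normal subgroup of $G_0$. The group $H$ permutes the isotypic components of $X|_K$ transitively. It has no proper subgroup of index dividing $n$, except for $A_4\subset A_5$.

In that exceptional case there would be five lines. They are permuted by duality, so one of them, and hence each, is nonisotropic. Then $A_4$ acts on its line by $\pm1$, so trivially, and $X$ is reducible for $H$. This is false, so $X|_K$ is isotypic.

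By lemma 5.1, $K$ is not abelian. So $K=S^r$ with $S$ simple and $2^r\le n$. The group $H$ has no nontrivial action on $r$ points, so it normalizes each factor. As a projective $H$-module, $X$ is then the tensor product of $r$ modules of dimension greater than 1 and a multiplicity space.

In every case $n$ is prime or $n<\mu^2$, so $X$ is tensor indecomposable. Hence $r=1$ and $S$ is irreducible. Its centralizer consists of scalars, so is trivial. Finally $H\subset S$, because $H$ is perfect and $\mathrm{Out}(S)$ is solvable. □

**Proposition 5.3.** *If $p\le19$ then $G=\mathrm{Aut}(H)$.*

*Proof.* It suffices to show that $S=H$ in lemma 5.2. For then $G$ normalizes $H$ and embeds in $\mathrm{Aut}(H)$, all of which is induced by $N$. Suppose that $S\ne H$. We first list the possibilities for $S$.

*Suppose that $S$ has Lie type in characteristic $p$.* By Steinberg's tensor product theorem $X$ is a twist of a restricted module. Every nontrivial projective $S$-module has dimension at least $\mu$.

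If $n=\mu$ then $X$ has the least possible dimension. The least degrees of the exceptional groups do not include $4370,781,133,50,11$, so $X$ is the natural module of a classical group. If $n=16,6,5$, the tables of [L] give three other possibilities: a half spin module of $D_5$, the symmetric square for $A_2$, and the fourth symmetric power for $A_1$. The first two are not self dual.

So $S$ is an orthogonal group, or for $p=2$ possibly a symplectic group, on its natural module, or else $p=19$ and $S=L_2(19^f)$.

*Suppose that $S$ is any other simple group and $n\ge50$.* An alternating group containing $H$ has degree much larger than $n+2$, so it has no faithful module of dimension $n$. A sporadic group properly containing $H$ is $Fi_{24}'$, $\mathbb B$ or $M$, and its least degree exceeds $n$ [J].

In every characteristic, $H$ has no nontrivial projective representation of degree less than 50 [J]. So a group of Lie type containing $H$ is $E_7$, $E_8$, or classical of dimension at least 50. The Landazuri–Seitz bounds [K-L, theorem 5.3.9] show that its least degree in other characteristics exceeds 4370. So this case does not occur.

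*Suppose that $S$ is any other simple group and $n=16,11,6,5$.* We look in [H-M], including the generic examples, for simple groups of order divisible by $|H|$ with an irreducible orthogonal representation of degree $n$ over $k$. Apart from $H$ they are $A_{17},A_{13},A_7,A_6$ respectively, acting on the deleted permutation module.

We now eliminate these groups using $W_3$.

Let $p\ge5$. Since $L_1T=4$ on $W_2$, the space $W_3/TW_2$ has dimension $626,153,29,16,7,4$ in the six cases. By theorem 3.1 and skew symmetry, the product $u_0v$ makes it a quotient of $\Lambda^2X$. The quotient is nonzero and proper. But $\Lambda^2X$ is irreducible for the orthogonal groups, and also for the alternating groups [P]. For $L_2(19^f)$ its composition factors have dimensions 3 and 7. Each case is a contradiction.

Let $p=2$ or 3. As $\dim W_3<\binom n2-2$, every composition factor of $S$ on $W_3$ is trivial or a twist of $X$ [K-L, proposition 5.4.11]. Choose a $p$-regular element $h$ with $gh$ of type $6A$. We have $T_{6A}=q^{-1}+79q+352q^2+\cdots$, so $h$ has Brauer character 77 on $X$ and its twists, and 352 on $W_3$. This forces $352/\dim W_3\ge77/n$, which is false for both primes. □

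**Proposition 5.4.** *Theorem 1.1 holds for $p\ge23$, and part 4 of theorem 1.2 holds.*

*Proof.* For $p=23,29,31,41,47,59,71$ we have $n=3,2,2,1,0,0,0$, and $H=S_4,3,S_3,1,2,1,1$.

If $p=23$, the normal four-group of $S_4$ forces the cubic form on $X$ to be a multiple of $x_1x_2x_3$ in orthonormal coordinates. It is nonzero by lemma 5.1, so its stabilizer in $O(X)$ has order 24.

If $p=29$ or 31, the stabilizer of a nonzero cubic form in $O_2(k)$ has order at most 6. In both cases $N$ induces $S_3$. For $p=29$ this is because $N=(29{:}14\times3).2$ inverts the factor 3 [ATLAS].

If $p=41$ then $G\subset\{\pm1\}$. The line $X$ is the reduction of the Green correspondent of $P_2$ (see corollary 3.4). This is nontrivial for $N$, because the trivial module corresponds to the trivial module. So $G=\{\pm1\}$.

If $p=47$ then $\dim W_3=2$, and $W$ is generated by $\omega$ and the line in $W_3$ orthogonal to $T\omega$. So $|G|\le2=|H|$.

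If $p=59$ or 71 then $W$ is generated by $\omega$, so $G=1$. By lemma 2.1, $W=L(24)$.

Finally let $p=41$ or 31, and put $r=\dim W_2=2$ or 3. Here $W_3=TW_2$, so applying $L_1$ gives $u_0v=\frac12T(u\cdot v)$. Hence $[u_1,v_1]=0$, and the algebra $W_2$ is associative. It has an automorphism of order $r$ whose only fixed line is spanned by the identity $\omega/2$.

The nilradical is therefore an ideal contained in $\omega^\perp$. So it is orthogonal to everything, and is 0. Thus $W_2\cong k^r$, with its idempotents permuted cyclically. Twice these idempotents are commuting Virasoro vectors of central charge $24/r$, and they generate $W$. By lemma 2.1, $W=L(24/r)^{\otimes r}$. □

The same method applies to the identity element.

**Theorem 5.5.** *The integral form $V$ is generated by $V_2$ over $\mathbf Z$, and $\mathrm{Aut}(V\otimes k)=M$ for every prime $p$.*

*Proof.* Replace $\Phi$ by reduction mod $p$, with $\ell=3$ if $p=2$ and $\ell=2$ otherwise. The lattice $\Lambda$ is generated by its vectors of norm 4, so section 4 applies as for the types $2A$ and $3A$. Hence $V\otimes k$ is generated in weight 2 for every $p$, which gives the first statement.

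The module $X$ has dimension 196882 if $p\le3$ and 196883 otherwise. This is the least degree of $M$ over $k$ [J]. The argument with the vectors $e_{ij}$ in lemma 5.1 excludes scalars for all $p$. The arguments of lemma 5.2 and proposition 5.3 then leave only $S=M$ or a classical group on its natural module.

In the second case all composition factors in weight 3 are trivial or twists of $X$. This is impossible, since $\gamma$ has positive Brauer character on $X$ and character $-2048$ or $-76$ in weight 3. As $\mathrm{Out}(M)=1$, the theorem follows. □

## 6. Elements of type $3B$, $5B$, $7B$, and $13B$.

We already know that $W^0$ is the $\theta$-fixed part of the fermion algebra $F$. The first lemma identifies the rest of $W$. It also holds for the type $2B$, and will be used again in section 7.

**Lemma 6.1.** *Let $g$ have type $2B$, $3B$, $5B$, $7B$ or $13B$, and let $i\ne0$. Then $W^i$ is the integer weight part of a twisted $F$-module $F'$. This module is the Fock space, with one ground state, of the twisted modes $a(r)$ for which $r$ is a $p$-adic unit. All other modes $a(r)$ vanish on it.*

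*Proof.* Consider the irreducible twisted module containing $V^i$. By its uniqueness, the action of $g$ on $V^i$ extends to it compatibly with the action on $V_\Lambda$. The $O$-span $V_\Lambda V^i$ is $g$-stable. It is a twisted $V_\Lambda$-module, because the weak associativity formula has coefficients in $\mathbf Z[1/\ell]$. Its integer weight part is $V^0V^i=V^i$. Let $F'$ be its Tate cohomology.

In $F$ we have $a(-p)\mathbf 1=0$. So $\binom{-r-1}{p-1}a(r)=0$ on $F'$, and $a(r)=0$ when $r$ is divisible by $p$. If $p=2$ and $a$ is an eigenvector of $\theta$, its modes commute and $a(-1)a=0$. This gives $a(r)^2=0$.

So the remaining modes generate a nondegenerate Clifford algebra. The weights of $F'$ are bounded below, so $F'$ is a direct sum of Fock spaces. Each summand has a nonzero integer weight part. As $W^i$ is irreducible (lemma 2.1), there is only one summand. □

Now let $p$ be odd, and put $2d=24/(p-1)$. The form on the odd space $E$ is symplectic. The space $W^0=F^0$ is even, and $W_2^0=\Lambda^2E$.

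The superdimension of $W_2$ is the coefficient $\binom{2d}2-2d$ of $q$ in $T_g=(\eta(\tau)/\eta(p\tau))^{2d}+2d$. So $W^1$ is the odd part of $F'$, and $W_2^1\cong E$ is obtained by applying the modes $a(-1/2)$ to the ground state. This proves part 3 of theorem 1.2.

**Theorem 6.2.** *If $g$ has type $3B$, $5B$, $7B$ or $13B$ then $\mathrm{Aut}(W)=Sp(E)$.*

*Proof.* The group $Sp(E)$ acts on the Fock spaces $F$ and $F'$, fixing their ground states. It respects the vertex operators of $F$, since these are determined by those of $E$. So it acts on $W=W^0\oplus W^1$ and preserves the products $W^0\times W\to W$.

It commutes with $e^{zL_1}$. Indeed, by (2.1) this operator is determined on $F$ by its trivial action on $E$, and then on $W^1$ by its trivial action on $W_2^1$. So $Sp(E)$ preserves the invariant form on $W^0$.

By lemma 2.1 the $W^0$-invariant form on $W^1$ is unique up to a scalar. As $Sp(E)$ is perfect, it preserves this form too. Hence it commutes with the adjoint $e^{zT}$ of $e^{zL_1}$. The products $W^1\times W^0$ are determined by skew symmetry, and then the products $W^1\times W^1$ by invariance. So $Sp(E)$ acts by automorphisms. It fixes $\omega$, because $\omega/2$ is the identity of $W_2$.

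Conversely, an automorphism acts on the odd space $W_2^1\cong E$ and preserves its symplectic form. So it is enough to show that $W_2^1$ generates $W$.

The vector $a(-1)b\in W_2^0$ acts on $W_2^1$ as a nonzero multiple of $(b,\cdot)a-(a,\cdot)b$, plus a scalar. Only multiples of $\omega$ act as scalars, and $\omega$ acts as 2. So $W_2^0$ acts faithfully on $W_2^1$. By duality the product $W_2^1\times W_2^1\to W_2^0$ is onto. Now apply part 1 of theorem 1.2. □

Borcherds conjectured [B98, section 7] that these ${}^gV$ are reductions of $\frac1p\mathbf Z$-graded vertex superalgebras, with the grading multiplied by $p$. This cannot hold as an isomorphism of vertex superalgebras. The translation operators of such a reduction change weights by multiples of $p$, whereas $T:W_2\to W_3$ is injective.

## 7. Elements of type $2B$.

In this section $p=2$ and $\ell=3$, and there are no signs. For an integral lattice $L$, or a coset of $L$ in its dual, write $A_L$ for the standard integral form of its Fock space tensored with $k$. We double all weights and replace $Y(v,z)$ by $Y(v,z^2)$. This again gives vertex algebras and modules, because $(z-w)^2=z^2-w^2$.

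Choose dual bases $a_i\in E\cap F^1$ and $b_i\in E\cap F^{-1}$, and let $\varepsilon_i$ be the standard basis of $\mathbf Z^{12}$. By lemma 2.3 and the boson–fermion correspondence, $a_i\mapsto e^{\varepsilon_i}$ and $b_i\mapsto e^{-\varepsilon_i}$ give an isomorphism $F\cong A_{\mathbf Z^{12}}$. So $W^0=A_L$, where
$$L=\{x\in\mathbf Z^{12}:\textstyle\sum x_i\equiv0\bmod3\}.$$
Put $\delta=(\frac13,\dots,\frac13)$, $\beta=\delta-\varepsilon_1-\varepsilon_2$, and $L'=L+\mathbf Z\beta$. Then $L'$ is a unimodular lattice of rank 12 with no vectors of norm 1, so $L'\cong D_{12}^+$.

**Theorem 7.1.** *$W\cong A_{L'}$.*

*Proof.* The two twisted Fock spaces of lemma 6.1 are $A_{\mathbf Z^{12}\pm\delta}$. So, up to a shift of grading, $W^1$ is $A_{L+\lambda}$ for one of the three cosets of $L$ in $\mathbf Z^{12}\pm\delta$. These cosets have 1, 12 and 66 minimal vectors, and the last is the coset of $\pm\beta$, of norm 2.

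We have $\dim W_2=276$ by [B-R, theorem 5.3], and $\dim W_2^0=144$. So $\dim W_2^1=\dim W_2^2=66$. After renumbering if necessary, $W^i\cong A_{L+i\beta}$ as graded $W^0$-modules.

It remains to compare the product $Y$ of $W$ with the lattice product $Y'$. Fix $\lambda\in L+i\beta$ and $\kappa\in L+j\beta$. For $\alpha_1,\dots,\alpha_n\in L$ and $\nu\in L+(i+j)\beta$, let $f$ be the coefficient of $e^\nu$ in
$$Y(e^{\alpha_1},z_1)\cdots Y(e^{\alpha_n},z_n)Y(e^\lambda,z)e^\kappa .$$
Put $x_r=z_r^2$ and $x=z^2$. By locality and the known action of $W^0$,
$$f=Q\prod_{r<s}(x_r-x_s)^{(\alpha_r,\alpha_s)}\prod_r(x_r-x)^{(\alpha_r,\lambda)}x_r^{(\alpha_r,\kappa)},$$
where $Q$ is a polynomial in the $x_r$. The degree of $f$ in $x_r$ is at most $(\alpha_r,\nu-\alpha_r)$. So the degree of $Q$ in $x_r$ is at most $(\alpha_r,\xi)$, where $\xi=\nu-\lambda-\kappa-\sum\alpha_r$.

If $\xi\ne0$, insert two more operators $e^\alpha$ and $e^{-\alpha}$ with $(\alpha,\xi)<0$. The new function vanishes, and $f$ is its leading coefficient as the two new points collide. So $f=0$.

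If $\xi=0$ then $Q$ is independent of the $x_r$. Letting the $x_r$ tend to infinity in turn shows that $Q$ is the coefficient $c\,x^{(\lambda,\kappa)}$ of $e^{\lambda+\kappa}$ in $Y(e^\lambda,z)e^\kappa$.

The same calculation applies to $Y'$, with $c=1$. The $e^\alpha$ generate $W^0$, and $W^{i+j}$ is irreducible, so $Y(e^\lambda,z)e^\kappa=c\,Y'(e^\lambda,z)e^\kappa$. Both products are intertwining operators for $W^0$, and $e^\lambda$ and $e^\kappa$ generate $W^i$ and $W^j$. Hence $Y=c_{ij}Y'$ on $W^i\otimes W^j$ for constants $c_{ij}$.

These constants are nonzero by lemma 2.1. By associativity they form a 2-cocycle of $\mathbf Z/3$ with values in $k^\times$. This is a coboundary because $k$ is algebraically closed, so rescaling the $W^i$ makes $Y=Y'$. □

**Theorem 7.2.** *$\mathrm{Aut}(W)$ is the half spin group of type $D_{12}$ over $k$, which as an abstract group is $\Omega_{24}(k)$.*

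*Proof.* (For even lattices compare [C-K].) The lattice $L'$ is generated by its 2048 vectors of norm 3. The corresponding $e^\lambda$ span $W_3$ and generate $W$. So the group $G$ of graded automorphisms is a closed subgroup of $GL(W_3)$.

It contains the torus $D=\mathrm{Hom}(L',k^\times)$, and the root groups obtained by exponentiating the zero modes of the roots. These generate the half spin Chevalley group $G_1$, which is irreducible on $W_3$. So the identity component $G^0$ is reductive.

An element centralizing $D$ preserves each line $ke^\lambda$, so it lies in $D$. Thus $D$ is a maximal torus. An element normalizing $D$ acts on $L'$ by an isometry, since the lowest weight in degree $\lambda$ is $\lambda^2$. The isometry group of $L'$ is the Weyl group of $D_{12}$, so $N_G(D)\subset G_1$.

Hence $G^0$ and $G_1$ have the same reflections, and therefore the same roots. So $G^0=G_1$, and $G=G^0N_G(D)=G_1$. Finally $G$ fixes $\omega$, since $\omega$ is the only element $u\in W_2$ for which $u_1$ is the identity on $W_3$. □

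As $G$ is connected, Lang's theorem shows that the isomorphism of theorem 7.1 can be defined over $\mathbf F_2$. So $\mathrm{Aut}({}^gV)=\Omega^+_{24}(2)$.

**Corollary 7.3.** *The group $O_2(C_M(g))$ acts trivially on $W$. The action of $Co_1$ is the reduction mod 2 of the action of $Co_0$ on an $O$-form of $V^{s\natural}$.*

*Proof.* The group $C_M(g)=2^{1+24}.Co_1$ acts on the natural module of $\Omega_{24}(k)$. The element $\gamma$ acts on $W$ through the grading by $L'/L$, so it has no fixed vectors on this module. Hence there is a nontrivial composition factor.

The least degree of $Co_1$ in characteristic 2 is 24, and it is attained only by $\Lambda\otimes k$ [H-M]. So the natural module is $\Lambda\otimes k$, and the normal 2-subgroup acts trivially.

The group $Co_0$ is perfect with trivial Schur multiplier, so it lifts to the split group $Spin(\Lambda\otimes O)$. The two half spin quotients give two actions on the vertex superalgebra of $D_{12}^+$ over $O$. These are the modules of [D] and [D-M], and our action is conjugate to the reduction of one of them.

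A fixed point free element of order 3 has traces 365 and $-364$ on the two half spin representations. The value $-364$ belongs to $24\oplus2024$, which is the weight $3/2$ space of $V^{s\natural}$. Of the 2048 vectors of norm 3 in $L'$, exactly 440 lie in $L$. So $\gamma$ has Brauer character $440-804=-364$ on $W_3$. □

This completes the proofs of theorems 1.1 and 1.2.

## 8. Open problems.

1. We have found the $k$-points of the automorphism group schemes. Are these schemes reduced for the types $pA$? Is the automorphism group scheme of $V$ over $\mathbf Z$ the constant group $M$?

2. Can proposition 5.3 be proved without the classification of finite simple groups? A direct way of lifting automorphisms of $W$ to $V$ would do this, but it would have to fail for $3C$ and for the classes of sections 6 and 7.

3. By part 4 of theorem 1.2, the simple Virasoro algebras with $(c,p)=(24,71)$, $(24,59)$, $(12,41)$, $(8,31)$ have modular characters. For which other pairs is this true?

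4. Find the automorphism groups of the Tate cohomology algebras of elements of composite order.
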